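\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Leb}{\mathcal L^m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Length spaces of finite and infinite pro-Minkowski rank]{Length spaces of finite and infinite\\ pro-Minkowski rank}
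\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which length metrics can be approximated from below by Finsler ones. The pro-Minkowski rank of a compact length space is the least $q$ such that the space is an inverse limit, along $1$-Lipschitz maps, of $q$-dimensional polyhedra with normed simplices. Petrunin, motivated by a question of Burago on metrics on manifolds, asked whether the rank equals the covering dimension. We answer negatively, already for manifolds: on every compact Riemannian manifold of dimension $n\geq 3$, each of the values $n,n+1,\dots,\infty$ is the rank of a length metric that is $(1+\eps)$-bi-Lipschitz to the Riemannian one. The metrics of infinite rank cannot be approximated from below by Finsler manifolds of any bounded dimension. We also determine when the Hausdorff dimension controls the rank. Every compact length space with $\mathcal H^2=0$ is an inverse limit of metric graphs, whereas spaces of covering dimension one and Hausdorff dimension two can have any rank $2,3,\dots,\infty$.
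\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{State of the art:} Every compact length space is a Gromov--Hausdorff limit of finite graphs \cite{BBI01}, so approximation in that sense retains no information on dimension. Approximation from below, by short (that is, $1$-Lipschitz) maps, is much more rigid. Petrunin proved in \cite{Pet11} that a compact metric space admits an intrinsic isometry to $\R^q$ if and only if it is an inverse limit of Euclidean $q$-polyhedra with short bonding maps. This class contains the compact Riemannian $q$-manifolds and the increasing limits of their metrics, in particular the sub-Riemannian ones. It contains no ball of a non-Euclidean normed space.

To remove this last restriction, Petrunin allowed the simplices to carry arbitrary norms. A compact space is \emph{pro-Minkowski of rank at most $q$} if it is an inverse limit of such polyhedra of dimension at most $q$. We write $\rk X$ for the least such $q$, and $\rk X=\infty$ if there is none. With no bound on the dimension of the polyhedra, every compact length space is such a limit \cite[Exercise 5.3]{Pet11}. Petrunin then asked \cite[Question 5.1]{Pet11}:
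\begin{quote}
\emph{Is it true that any length space with Lebesgue's covering dimension $d$ is a pro-Minkowski space of rank $d$?}
\end{quote}
He presents this as a precise form of a question of Burago, which was the original motivation of his paper: is there any essential difference between a Finsler metric and a general metric on an $n$-manifold?

Length metrics on low-dimensional discs can be wild, as shown by Burago, Ivanov and Shoenthal \cite{BIS08}. A metric that is bi-Lipschitz to a Riemannian one is much tamer, and carries a measurable Finsler structure \cite{Iva09}. Burago and Ivanov \cite{BI94} showed that a compact Finsler manifold embeds isometrically in a finite-dimensional normed space, whose dimension cannot be bounded in terms of the dimension of the manifold. This gives no lower bound on the rank, because a polyhedron may use a different norm on each simplex; see \cite[Lemma 6.7]{Cos20} for the polyhedral approximation of Finsler surfaces. In rank one, Cheeger and Kleiner \cite{CK13} represented spaces with a Lipschitz light map to $\R$ as inverse limits of graphs, up to a bi-Lipschitz change of the metric. We know of no published answer to Petrunin's question.

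\medskip
\textbf{Results:} We prove two negative results and a positive one. The first gives the complete list of ranks of manifolds of dimension at least three (see Theorem \ref{thm:manifold}).

\begin{theorem}\label{thm:A}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\geq 3$, possibly with boundary. For every $\eps>0$ and every $r\in\{n,n+1,\dots,\infty\}$ there is a length metric $d$ on $M$ such that
\[
(1+\eps)^{-1}d_g\leq d\leq(1+\eps)d_g\qquad\text{and}\qquad \rk(M,d)=r.
\]
\end{theorem}

The obstruction does not depend on the use of polyhedra. For $r>n$ the metric $d$ is not the limit of an increasing sequence of Finsler metrics. For $r=\infty$ the space is not an inverse limit of Finsler manifolds of bounded dimension (Corollary \ref{cor:finsler}). Thus the difference that Burago asked about appears in every dimension $n\geq3$, arbitrarily close to Riemannian geometry. On the cube the examples are explicit, and they are locally normed outside a closed set of Hausdorff dimension $n-1$ (Theorem \ref{thm:cube}).

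The other two results show that the Hausdorff dimension bounds the rank when it is below two, and does not when it equals two (see Theorems \ref{thm:curve} and \ref{thm:graphs}).

\begin{theorem}\label{thm:B}
For every $r\in\{2,3,\dots,\infty\}$ there is a compact length space of covering dimension $1$, Hausdorff dimension $2$ and rank $r$.
\end{theorem}

\begin{theorem}\label{thm:C}
Every compact length space $X$ with $\mathcal H^2(X)=0$ is an inverse limit of finite metric graphs, that is, $\rk X\leq 1$.
\end{theorem}

We do not address length metrics on surfaces, which are the subject of \cite[Question 5.2]{Pet11}.

\medskip
\textbf{Comments and ideas of the proofs:} The examples are stacks of slabs, one for each gap of a Cantor set. Every slab is normed, and all the norms restrict to the Euclidean one on the horizontal hyperplane $\R^m$, where $m=n-1$. In a slab of type $i$, a horizontal unit covector $p$ has a unique extension of norm one, which takes a value $b_i(p)$ on the vertical vector. For a Euclidean norm, $b_i$ would be linear in $p$. For a general norm it need not be; this is the phenomenon behind Kakutani's characterization of Euclidean spaces \cite{Kak39}. We choose the $b_i$ linearly independent modulo linear functions. Then a normed space that receives short linear maps from $k$ types of slab, all agreeing with one almost isometric map on $\R^m$, has dimension at least $m+k$ (Proposition \ref{prop:linear}).

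Any finite set of slabs is already a polyhedron of dimension $n$. So we must force an arbitrary short map to send slabs of all types into the \emph{same} simplex. We let every type accumulate at every point of the Cantor set, and use Baire's theorem to find a height near which almost nothing changes simplex. Averaging difference quotients in the horizontal variable then produces the linear maps (Proposition \ref{prop:criterion}). The matching upper bound holds because the stack lies in a normed space of dimension $m+k$.

For Theorem \ref{thm:C} we add one distance function at a time. At each step the image is a null subset of the product of a graph and a line, and we squash it into a new graph at almost no cost in the Lipschitz constant. Covering planar null sets by thin stripes through the Erd\H os--Szekeres theorem is an idea from \cite{Mat97,ACP05}. Related squashing results are due to Bate \cite{Bat20} and, for the Sierpi\'nski carpet in the Euclidean plane, to G\'asp\'ar \cite{Gas25}.

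\medskip
\textbf{Structure of the paper:} Section \ref{sec:prelim} fixes notation and proves two measure-theoretic lemmas. Section \ref{sec:rank} defines the rank and a weaker notion of approximation from below, and gives an upper bound for the rank. Section \ref{sec:norms} constructs the norms and the stacks. Section \ref{sec:main} proves Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:positive} proves Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We write $|\cdot|$ for the Euclidean norm, $\Leb$ for the Lebesgue measure on $\R^m$, and $\med(a,b,c)$ for the median of three real numbers. A \emph{Minkowski space} is a finite-dimensional real normed space. Finsler structures are assumed to be continuous and reversible.

If $X$ is a subset of a normed space, its \emph{induced length metric} $d_X$ is the infimum of the lengths of curves in $X$ joining two points. We have $d_X(y,y')\geq\|y-y'\|$, with equality if the segment $[y,y']$ lies in $X$. A \emph{polyhedron} in a normed space is a finite union of simplices. It can always be triangulated.

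\subsection{Lipschitz maps on subsets of Euclidean space}
By McShane's theorem, a real Lipschitz function on a subset of a metric space extends with the same constant. Working coordinatewise, a Lipschitz map into a Minkowski space also has a Lipschitz extension. We use freely Rademacher's theorem and the Lebesgue differentiation theorem. If $x_0$ is a density point of $D\subseteq\R^m$ and $v\in\R^m$, then there are $x_l\in D$ and $t_l\to0^+$ with $(x_l-x_0)/t_l\to v$.

If uniformly Lipschitz maps converge uniformly, their partial derivatives converge weakly$^*$ in $L^\infty$. We also need this in the following uniform version.

\begin{lemma}\label{lem:weak}
Let $C\subseteq\R^m$ be compact and let $L,\beta>0$. There is $\eps>0$ such that
$\big|\int_C\partial_pu\big|\leq\beta$ for every $L$-Lipschitz function $u:\R^m\to[-\eps,\eps]$ and every unit vector $p$.
\end{lemma}
\begin{proof}
Take $\varphi\in C_c^\infty(\R^m)$ with $L\|1_C-\varphi\|_{L^1}\leq\beta/2$. Integration by parts gives $|\int_C\partial_pu|\leq\beta/2+\eps\|\nabla\varphi\|_{L^1}$.
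\end{proof}

\subsection{Slices of compact sets}
For $H\subseteq\R^m\times\R$ we write $H(z):=\{x:(x,z)\in H\}$.

\begin{lemma}\label{lem:baire}
Let $T\subseteq\R$ be compact and nonempty, and let $H_j\subseteq\R^m\times T$, for $j\in\mathbb N$, be compact. There is $z_0\in T$ such that, for every $j$,
\[
\Leb\big(H_j(z_0)\setminus H_j(z)\big)\to0\qquad\text{as }z\to z_0\text{ in }T.
\]
\end{lemma}
\begin{proof}
Fix $z_0\in T$. By compactness, any open neighbourhood of $H_j(z_0)$ contains $H_j(z)$ for $z$ close to $z_0$. Hence $\Leb(H_j(z)\setminus H_j(z_0))\to0$ as $z\to z_0$. In particular $\mu_j(z):=\Leb(H_j(z))$ is upper semicontinuous on $T$, so it is continuous at the points of a dense $G_\delta$ set. By Baire's theorem we can choose $z_0$ at which every $\mu_j$ is continuous. Then
\[
\Leb\big(H_j(z_0)\setminus H_j(z)\big)=\mu_j(z_0)-\mu_j(z)+\Leb\big(H_j(z)\setminus H_j(z_0)\big)\to0.\qedhere
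\]
\end{proof}

\section{Notions of approximation from below}\label{sec:rank}

We first recall the definitions of \cite{Pet11}. We then introduce a weaker notion, for which our lower bounds will be proved.

\begin{definition}[Pro-Minkowski rank]\label{def:rank}
A \emph{Minkowski $q$-polyhedron} is a length space with a finite triangulation, each simplex of which is isometric to a simplex in a Minkowski space of dimension at most $q$.

Let $P_l$ be compact metric spaces and let $\pi_l:P_l\to P_{l-1}$ be short maps. A \emph{thread} is a sequence $(y_l)$ with $y_l\in P_l$ and $\pi_l(y_l)=y_{l-1}$. A compact metric space $X$ is the \emph{inverse limit} of this system if it is isometric to the set of threads with the distance $\lim_l d_{P_l}(y_l,y_l')$.

The \emph{rank} $\rk X$ is the least $q$ such that $X$ is an inverse limit of Minkowski $q$-polyhedra. If there is no such $q$, we set $\rk X=\infty$.
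\end{definition}

\begin{remark}
An inverse limit of compacta of covering dimension at most $q$ has covering dimension at most $q$, see \cite{Eng95}. So the rank is never smaller than the covering dimension, and Theorem \ref{thm:A} lists all possible values.
\end{remark}

\begin{definition}[Approximability from below]\label{def:approx}
A metric space $P$ is \emph{countably $q$-Minkowski} if for every $\lambda>1$ it is a countable union of sets $P_j$, each with a map $\phi_j$ into a Minkowski space of dimension at most $q$ such that
\begin{equation}\label{eq:chart}
d_P(a,a')\leq\|\phi_j(a)-\phi_j(a')\|\leq\lambda\, d_P(a,a')\qquad\text{for all }a,a'\in P_j.
\end{equation}
A metric space $(X,d)$ is \emph{$q$-approximable from below} if for every $\eps>0$ there are a countably $q$-Minkowski space $P$ and a map $F:X\to P$ such that
\begin{equation}\label{eq:eps}
d(y,y')-\eps\leq d_P(F(y),F(y'))\leq d(y,y')\qquad\text{for all }y,y'\in X.
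\end{equation}
\end{definition}

\begin{remark}\label{rem:approx}
The sets $P_j$ may be taken closed, since $\phi_j$ extends to the closure and \eqref{eq:chart} is preserved. Minkowski $q$-polyhedra are countably $q$-Minkowski. So are Finsler manifolds of dimension at most $q$, as one sees by freezing the norm in small charts. If $X$ is $q$-approximable from below, then so is every subset of $X$ with the restricted metric.
\end{remark}

\begin{lemma}\label{lem:dini}
An inverse limit of compact countably $q$-Minkowski spaces is $q$-approximable from below. In particular this holds for every $X$ with $\rk X\leq q$.
\end{lemma}
\begin{proof}
The projections $F_l:X\to P_l$ are short. The continuous functions $d_{P_l}(F_l(y),F_l(y'))$ increase to $d(y,y')$ on the compact space $X\times X$. By Dini's theorem the convergence is uniform.
\end{proof}

All the upper bounds for our examples will come from the next lemma.

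\begin{lemma}\label{lem:upper}
Let $K$ be a polyhedron of dimension at most $q$ in a normed space, and let $X\subseteq K$ be compact. Assume that $d_X$ is finite and induces the norm topology on $X$. Then $\rk(X,d_X)\leq q$.
\end{lemma}
\begin{proof}
Triangulate $K$. Let $K_l$ be the union of the closed simplices of the $l$-th barycentric subdivision that meet $X$. The sets $K_l$ are connected and decreasing, and their intersection is $X$. On each simplex of $K_l$ the metric $d_{K_l}$ equals the norm distance, so $(K_l,d_{K_l})$ is a Minkowski $q$-polyhedron.

The inclusions $K_l\to K_{l-1}$ are short, and the threads are the points of $X$. Clearly $\lim_l d_{K_l}\leq d_X$ on $X$. Conversely, take shortest curves in $K_l$ between two given points of $X$, parametrized with constant speed. By the Arzel\`a--Ascoli theorem a subsequence converges to a curve in $X$, and lower semicontinuity of length gives $d_X\leq\lim_l d_{K_l}$.
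\end{proof}

\section{A Euclidean space with infinitely many independent normed extensions}\label{sec:norms}

Throughout this section and the next we fix $n\geq3$, $m:=n-1$ and $\eta\in(0,1/10)$.

\begin{definition}\label{def:b}
Let $\B$ be the Banach space of odd continuous functions on the unit sphere $S^{n-1}\subseteq\R^n$, with the supremum norm $\|\cdot\|$. We identify $u\in\R^n$ with the function $\xi\mapsto\langle u,\xi\rangle$, so that the Euclidean space $\R^n$ is a subspace of $\B$. We regard $\R^m$ as $\R^m\times\{0\}\subseteq\R^n$, and its unit sphere $S^{m-1}$ as the equator of $S^{n-1}$. For $i\geq1$ define $b_i\in\B$ by
\[
b_i(\xi):=\xi_n+\eta\,\xi_1^{2i+1}.
\]
Then $\|b_i-e_n\|\leq\eta$. For an integer $k\geq0$ we set $E_k:=\R^m+\operatorname{span}\{b_1,\dots,b_k\}$, a space of dimension at most $m+k$.
\end{definition}

\begin{lemma}\label{lem:b}
\begin{enumerate}[\rm(i)]
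\item If $v\in\R^m$ and $\langle v,p\rangle+\sum_{i=1}^kt_ib_i(p)=0$ for all $p\in S^{m-1}$, then $v=0$ and all the $t_i$ vanish.
\item If $f\in\B$ and $p\in S^{m-1}$, then $\|Rp+f\|-R\to f(p)$ as $R\to+\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On the equator, $b_i(p)=\eta p_1^{2i+1}$. Changing the sign of $p_j$ shows that $v_j=0$ for $j\geq2$. Since $m\geq2$, the coordinate $p_1$ takes all values in $[-1,1]$. So the polynomial $v_1s+\eta\sum_it_is^{2i+1}$ vanishes identically.

(ii) The functions involved are odd, so
\[
\|Rp+f\|-R=\max_{\xi\in S^{n-1}}\big(R(\langle p,\xi\rangle-1)+f(\xi)\big).
\]
This maximum is at least $f(p)$, and at most $f(\xi_R)$, where $\xi_R$ is a maximizer. Finally $\xi_R\to p$, because $R(1-\langle p,\xi_R\rangle)\leq2\|f\|$.
\end{proof}

We can now state the linear obstruction.

\begin{proposition}\label{prop:linear}
For every integer $\ell\geq0$ there is $\delta\in(0,1)$ with the following property. Let $W$ be a normed space, let $A:\R^m\to W$ be linear, and let $w_1,\dots,w_\ell\in W$. Assume that for all $v\in\R^m$ and $1\leq i\leq\ell$,
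\begin{align}
(1-\delta)|v|\leq\|Av\|_W&\leq(1+\delta)|v|,\label{eq:lin1}\\
\|Av+w_i\|_W&\leq(1+\delta)\|v+b_i\|.\label{eq:lin2}
\end{align}
Then $\dim W\geq m+\ell$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$. Each of them defines a seminorm
\[
(v,t)\mapsto\Big\|Av+\sum_it_iw_i\Big\|_W\qquad\text{on }\R^m\times\R^\ell,
\]
which vanishes at some unit vector. These seminorms are uniformly bounded on the unit ball, hence uniformly Lipschitz. A subsequence converges locally uniformly to a seminorm $N$ that vanishes at a unit vector $(\bar v,\bar t)$ and satisfies
\[
N(v,0)=|v|,\qquad N(v,\pm e_i)\leq\|v\pm b_i\|.
\]
The inequality with the minus sign follows from the other one by replacing $v$ with $-v$.

Fix $p\in S^{m-1}$. By the Hahn--Banach theorem there is a linear functional $\omega$ with $|\omega|\leq N$ and $\omega(v,0)=\langle v,p\rangle$. For $R>0$,
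\[
R\pm\omega(0,e_i)=\omega(Rp,\pm e_i)\leq\|Rp\pm b_i\|.
\]
Letting $R\to+\infty$, Lemma \ref{lem:b}(ii) gives $\pm\omega(0,e_i)\leq\pm b_i(p)$, that is, $\omega(0,e_i)=b_i(p)$. Therefore
\[
0=\omega(\bar v,\bar t)=\langle\bar v,p\rangle+\sum_i\bar t_ib_i(p).
\]
Since $p$ is arbitrary, this contradicts Lemma \ref{lem:b}(i).
\end{proof}

Next we arrange the vectors $b_i$ along a Cantor set.

\begin{definition}\label{def:c}
Start from $[0,1]$. At step $g\geq1$, remove a concentric open interval from each remaining interval, leaving $2^g$ closed intervals of length $3^{-g^2}$. The removed intervals are the \emph{gaps of generation $g$}. The limit set $T$ is a Cantor set of Hausdorff dimension $0$.

Let $k\in\{1,2,\dots,\infty\}$. Assign to each generation a \emph{type}, which is a positive integer $i\leq k$, in such a way that each type is used infinitely often. A gap $J$ has the type $i(J)$ of its generation. Define $c:[0,1]\to\B$ by
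\[
c(z):=\sum_{J\text{ gap}}\mathcal L^1(J\cap[0,z])\,b_{i(J)}.
\]
For $k=0$ we set instead $T:=\{0\}$ and $c(0):=0$, and there are no gaps.
\end{definition}

\begin{remark}\label{rem:c}
The following properties are immediate.
\begin{enumerate}[(a)]
\item For each type $i$, every point of $T$ is a limit of gaps of type $i$.
\item On the closure of a gap of type $i$, the curve $c$ is affine with derivative $b_i$.
\item Since $T$ is a null set, $z\mapsto c(z)-ze_n$ is $\eta$-Lipschitz. Hence the map $(x,z)\mapsto x+c(z)$, with $x\in\R^m$, multiplies Euclidean distances by factors in $[1-\eta,1+\eta]$.
\item If $k<\infty$, then $c$ takes values in $E_k$.
\end{enumerate}
\end{remark}

\begin{definition}[Stacks]\label{def:stack}
Let $k\in\{0,1,\dots,\infty\}$, and let $C\subseteq\R^m$ be compact with $\Leb(C)>0$. A \emph{$k$-stack} is the set $S:=C+c(T)\subseteq\B$, with a metric $d$ for which there is $L\geq1$ such that:
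\begin{enumerate}[(S1)]
\item $\|y-y'\|\leq d(y,y')\leq L\|y-y'\|$ for all $y,y'\in S$;
\item $d(y,y')\leq\|y-y'\|+L\|y-y'\|^2$ whenever $y\in C+c(z)$ and $y'\in C+c(z')$, where either $z=z'$ or $(z,z')$ is a gap.
\end{enumerate}
\end{definition}

\section{Main results}\label{sec:main}

We first bound from below the dimension needed to approximate a stack. We then place stacks inside cubes, manifolds and one-dimensional spaces.

\begin{proposition}\label{prop:criterion}
If a $k$-stack is $q$-approximable from below, then $q\geq m+k$.
\end{proposition}
\begin{proof}
Let $(S,d)$ be the stack, with $C$ and $L$ as in Definition \ref{def:stack}. Fix an integer $\ell$ with $0\leq\ell\leq k$. It is enough to prove that $q\geq m+\ell$.

\emph{Step 1: constants.} Let $\delta$ be given by Proposition \ref{prop:linear}, and put $\lambda:=1+\delta$. Let $\mathcal N$ be a finite $\delta/4$-dense subset of $S^{m-1}$. Let $\eps$ be given by Lemma \ref{lem:weak} for the set $C$, the Lipschitz constant $L+1$, and
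\[
\beta:=\frac{\delta\,\Leb(C)}{4\,\#\mathcal N}.
\]
Take $F:S\to P$ as in \eqref{eq:eps}. Take closed sets $P_j$ covering $P$ and maps $\phi_j:P_j\to W_j$ as in \eqref{eq:chart}, with $\dim W_j\leq q$. We write $F(x,z)$ for $F(x+c(z))$; this is a Lipschitz map on $C\times T$. The sets
\[
H_j:=\{(x,z)\in C\times T:F(x,z)\in P_j\}
\]
are compact and cover $C\times T$. Let $z_0\in T$ be the point given by Lemma \ref{lem:baire}.

\emph{Step 2: at height $z_0$, the map $F$ contracts very little on a set of positive measure.} For $p\in\mathcal N$ define a short function on $P$ by
\[
f_p(a):=\min_{x'\in C}\big(\langle p,x'\rangle+d_P(a,F(x',z_0))\big).
\]
By \eqref{eq:eps} and (S1) we have $d_P(F(x,z_0),F(x',z_0))\geq|x-x'|-\eps$. Hence
\[
\langle p,x\rangle-\eps\leq f_p(F(x,z_0))\leq\langle p,x\rangle\qquad\text{for }x\in C.
\]
The function $x\mapsto f_p(F(x,z_0))-\langle p,x\rangle$ is $(L+1)$-Lipschitz on $C$. Extending and truncating it, we get an $(L+1)$-Lipschitz function $u_p:\R^m\to[-\eps,\eps]$. Put $g_p:=\langle p,\cdot\rangle+u_p$, so that $g_p=f_p\circ F(\cdot,z_0)$ on $C$.

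By (S2), $|\nabla g_p|\leq1$ at every density point of $C$ where $g_p$ is differentiable. So $1-\partial_pg_p\geq0$ almost everywhere on $C$, while
\[
\int_C(1-\partial_pg_p)=-\int_C\partial_pu_p\leq\beta .
\]
Let $C'$ be the set of points of $C$ where, for every $p\in\mathcal N$, the function $g_p$ is differentiable and $\partial_pg_p\geq1-\delta/2$. Chebyshev's inequality gives
\[
\Leb(C\setminus C')\leq\#\mathcal N\cdot2\beta/\delta=\Leb(C)/2 .
\]
Therefore $\Leb(C'\cap H_j(z_0))>0$ for some $j$. We fix this $j$ and write $H$, $\phi$, $W$ for $H_j$, $\phi_j$, $W_j$.

\emph{Step 3: the map $A$.} Extend $\phi\circ F:H\to W$ to a map $G:\R^m\times\R\to W$ satisfying, for some $\Lambda<\infty$,
\[
\|G(x,z)-G(x',z')\|_W\leq\Lambda(|x-x'|+|z-z'|).
\]
Choose $x_0\in C'\cap H(z_0)$ that is a density point of $H(z_0)$, a differentiability point of $G(\cdot,z_0)$, and a Lebesgue point of the differential of $G(\cdot,z_0)$. Let $A:\R^m\to W$ be that differential at $x_0$.

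For $x\in H(z_0)$ and $p\in\mathcal N$, by \eqref{eq:chart} and (S2),
\[
|g_p(x)-g_p(x_0)|\leq\|G(x,z_0)-G(x_0,z_0)\|_W\leq\lambda\big(|x-x_0|+L|x-x_0|^2\big).
\]
Approaching $x_0$ within $H(z_0)$ in a direction $v$, we get $|\partial_vg_p(x_0)|\leq\|Av\|_W\leq\lambda|v|$. In particular $\|Ap\|_W\geq1-\delta/2$ for $p\in\mathcal N$. Every unit vector $v$ is within $\delta/4$ of $\mathcal N$, and $\lambda\leq2$, so $\|Av\|_W\geq1-\delta$. This proves \eqref{eq:lin1}.

\emph{Step 4: the vectors $w_i$.} Fix $1\leq i\leq\ell$ and a ball $Q:=B(x_0,s)\subseteq\R^m$. Write $[\,\cdot\,]_Q$ for the average over $x\in Q$. By Remark \ref{rem:c}(a) there are gaps $(z_l,z_l')$ of type $i$ with $z_l,z_l'\to z_0$. Put $\tau_l:=z_l'-z_l$. The vectors
\[
\Big[\frac{G(x,z_l')-G(x,z_l)}{\tau_l}\Big]_Q
\]
have norm at most $\Lambda$. After passing to a subsequence, they converge to some $w_{i,s}\in W$.

Now let $v\in\R^m$ be arbitrary, and consider
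\[
R_l(x):=\frac{G(x+\tau_lv,z_l')-G(x,z_l)}{\tau_l}.
\]
We first compute the limit of $[R_l]_Q$. We have
\[
\int_Q\frac{G(x+\tau_lv,z_l')-G(x,z_l')}{\tau_l}\,dx=\int_0^1\int_{Q+t\tau_lv}\partial_vG(x,z_l')\,dx\,dt.
\]
The derivatives $\partial_vG(\cdot,z_l')$ are uniformly bounded and converge weakly$^*$ to $\partial_vG(\cdot,z_0)$. The indicator functions of $Q+t\tau_lv$ converge to $1_Q$ in $L^1$, uniformly in $t$. Hence
\begin{equation}\label{eq:avg}
[R_l]_Q\longrightarrow[\partial_vG(x,z_0)]_Q+w_{i,s}.
\end{equation}

Next we bound $R_l$. Suppose that $x\in H(z_l)$ and $x+\tau_lv\in H(z_l')$. The two corresponding points of $S$ differ by $\tau_l(v+b_i)$, and $F$ sends both of them into $P_j$. By \eqref{eq:chart} and (S2),
\[
\|R_l(x)\|_W\leq\lambda\big(\|v+b_i\|+L\tau_l\|v+b_i\|^2\big).
\]
At the remaining points of $Q$ we only know that $\|R_l\|_W\leq\Lambda(|v|+1)$. By the choice of $z_0$, these points have measure at most
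\[
\Leb\big(Q\setminus H(z_l)\big)+\Leb\big((Q+\tau_lv)\setminus H(z_l')\big)\leq2\,\Leb\big(Q\setminus H(z_0)\big)+o(1).
\]
Combining these bounds with \eqref{eq:avg}, we obtain, for every $v\in\R^m$,
\[
\big\|[\partial_vG(x,z_0)]_Q+w_{i,s}\big\|_W\leq\lambda\|v+b_i\|+2\Lambda(|v|+1)\frac{\Leb(Q\setminus H(z_0))}{\Leb(Q)}.
\]
Finally let $s\to0$ along a sequence for which $w_{i,s}$ converges to some $w_i$. By the choice of $x_0$, the average on the left tends to $Av$ and the last term tends to $0$. This proves \eqref{eq:lin2}.

Proposition \ref{prop:linear} now gives $q\geq\dim W\geq m+\ell$.
\end{proof}

The simplest example is obtained by filling in the gaps.

\begin{theorem}\label{thm:cube}
Let $k\in\{1,2,\dots,\infty\}$, and let $X:=[0,1]^m+c([0,1])\subseteq\B$, with the induced length metric. Then $X$ is $\frac{1+\eta}{1-\eta}$-bi-Lipschitz equivalent to the Euclidean cube $[0,1]^n$, and
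\[
\rk X=n-1+k.
\]
Outside a closed set of Hausdorff dimension $n-1$, the space $X$ is locally isometric to convex subsets of $n$-dimensional Minkowski spaces.
\end{theorem}
\begin{proof}
The bi-Lipschitz equivalence follows from Remark \ref{rem:c}(c) and the convexity of the cube. The same facts give (S1) on $S:=[0,1]^m+c(T)$.

For each $z$ the set $[0,1]^m+c(z)$ is convex, and so is $[0,1]^m+c(\bar J)$ for each gap $J$. On these sets $d_X$ equals the norm distance. This gives (S2). It also gives the last assertion, since $S$ has Hausdorff dimension $m$.

Thus $S$ is a $k$-stack. By Proposition \ref{prop:criterion}, Remark \ref{rem:approx} and Lemma \ref{lem:dini}, $\rk X\geq m+k$. If $k<\infty$, then $X$ lies in a simplex of $E_k$, and Lemma \ref{lem:upper} gives $\rk X\leq m+k$.
\end{proof}

\begin{remark}
In the coordinates $(x,z)\in[0,1]^m\times[0,1]$, this is the length metric of the Finsler norm
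\[
(v,t)\mapsto\max_{|\xi|=1}\Big(\sum_{j=1}^mv_j\xi_j+t\big(\xi_n+\eta\,\xi_1^{2i+1}\big)\Big)
\]
when $z$ lies in a gap of type $i$, with the Euclidean norm on horizontal vectors at every height. Two types already give a metric on the $3$-cube of rank $4$.
\end{remark}

\begin{theorem}\label{thm:manifold}
Let $(M,g)$ be a compact connected Riemannian $n$-manifold, with $n\geq3$ and possibly with boundary. Let $\eps>0$ and $r\in\{n,n+1,\dots,\infty\}$. There is a length metric $d$ on $M$ with $(1+\eps)^{-1}d_g\leq d\leq(1+\eps)d_g$ such that $\rk(M,d)=r$. Moreover, $(M,d)$ is not $q$-approximable from below for any $q<r$.
\end{theorem}
\begin{proof}
Put $k:=r-m$. By Nash's theorem \cite{Nas56}, $M$ embeds isometrically in some $\R^N$. The manifold $M$ has a smooth triangulation. On a suitable subdivision, the secant map of the embedding is again an embedding, and its differential is as close as we wish to the original one \cite[\S\S8--10]{Mun66}. So there is a homeomorphism from $M$ onto a triangulated polyhedron $K\subseteq\R^N$ that multiplies lengths by factors in $[1-\eta,1+\eta]$.

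The statement is invariant under rescaling. After a dilation and a rigid motion we may therefore assume the following. An $n$-simplex $\Delta$ of $K$ lies in $\R^n\times\{0\}$ and contains the cube $I:=[0,1]^n\times\{0\}$, and every point of $K$ within distance $1$ from $I$ belongs to $\Delta$.

Let $V:=\B\oplus\R^{N-n}$, with the norm $(\|f\|^2+|u|^2)^{1/2}$. It contains $\R^N$ isometrically. For $y\in\R^N$ and $z\in\R$ put
\begin{gather*}
\iota(y):=y+y_n(b_1-e_n),\qquad \chi(y):=\max\{0,1-\operatorname{dist}(y,I)\},\\
\gamma(z):=c(\bar z)-\bar z\,b_1,\qquad\text{where }\bar z:=\med(0,z,1).
\end{gather*}
The map $\gamma$ is $2\eta$-Lipschitz and bounded by $2\eta$. Define
\[
\Phi:\R^N\to V,\qquad\Phi(y):=\iota(y)+\chi(y)\gamma(y_n).
\]
Then $y\mapsto\Phi(y)-y$ is $5\eta$-Lipschitz, so $\Phi$ multiplies distances and lengths by factors in $[1-5\eta,1+5\eta]$. Let $X:=\Phi(K)$, and transfer $d_X$ to a metric $d$ on $M$. If $\eta$ is small enough, $d$ satisfies the required bounds.

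For $(x,z)\in I$ we have $\Phi(x,z)=x+c(z)$. So $X$ contains $[0,1]^m+c([0,1])$. As in Theorem \ref{thm:cube}, the set $[0,1]^m+c(T)$ with the restriction of $d_X$ is a $k$-stack. By Proposition \ref{prop:criterion}, $X$ is not $q$-approximable from below for $q<r$. By Lemma \ref{lem:dini}, $\rk X\geq r$.

Suppose now that $r<\infty$. We have $\Phi=\iota$ on $K\setminus\Delta$, and $\Phi(\Delta)$ is a compact subset of $E_k$. Thus $X$ lies in the union of the $n$-dimensional polyhedron $\iota(K)$ and a simplex of $E_k$. Lemma \ref{lem:upper} gives $\rk X\leq r$.
\end{proof}

Together with Remark \ref{rem:approx} and Lemma \ref{lem:dini}, this has the following consequence.

\begin{corollary}\label{cor:finsler}
The space $(M,d)$ of Theorem \ref{thm:manifold} is not an inverse limit of compact Finsler manifolds whose dimensions are all at most some integer $q<r$. In particular, if $r>n$, then $d$ is not the limit of an increasing sequence of Finsler distances on $M$, for any smooth structure on $M$.
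\end{corollary}

We turn to one-dimensional examples. Here the stack is totally disconnected, and we connect it by countably many segments.

\begin{theorem}\label{thm:curve}
For every $r\in\{2,3,\dots,\infty\}$ there is a compact length space $X$ of covering dimension $1$ and Hausdorff dimension $2$ with $\rk X=r$.
\end{theorem}
\begin{proof}
Take $m=2$ and $k:=r-2$. Let $C\subseteq\R^2$ be a totally disconnected compact set of positive area, and put $S:=C+c(T)$. With the norm distance, $S$ is bi-Lipschitz equivalent to $C\times T$. So it is totally disconnected and has Hausdorff dimension $2$.

Let $R:=\diam S+4$. Choose finite sets $S_0\subseteq S_1\subseteq\dots\subseteq S$ such that every point of $S$ is within distance $4^{-l}$ from $S_l$. Let $X$ be the union of $S$ and of all segments $[y,y']$ with $y,y'\in S_l$ and $\|y-y'\|\leq2^{-l}R$, for some $l\geq0$. We claim that
\begin{equation}\label{eq:wires}
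d_X(y,y')\leq\|y-y'\|+8\|y-y'\|^2\qquad\text{for all }y,y'\in S.
\end{equation}

For $y\in S$ pick $y_l\in S_l$ with $\|y-y_l\|\leq4^{-l}$. The points $y_l$ and $y_{l+1}$ lie in $S_{l+1}$, at distance at most $2\cdot4^{-l}\leq2^{-l-1}R$, so they are joined by a segment of $X$. Summing the lengths gives $d_X(y,y_l)\leq3\cdot4^{-l}$.

Now let $t:=\|y-y'\|>0$, and let $l\geq0$ be the largest integer with $t\leq2^{-l}(R-2)$. Then $t>2^{-l}$, and $\|y_l-y_l'\|\leq t+2\cdot4^{-l}\leq2^{-l}R$. Hence $d_X(y,y')\leq t+8\cdot4^{-l}$, which proves \eqref{eq:wires}.

There are only finitely many segments at each level $l$, and their lengths tend to $0$ with $l$. So a sequence in $X$ has either a subsequence in a single segment, or a subsequence whose $d_X$-distance from $S$ tends to $0$. In both cases, using \eqref{eq:wires} in the second, it has a $d_X$-convergent subsequence. Thus $(X,d_X)$ is compact, and $d_X$ induces the norm topology.

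The space $X$ is the union of $S$ and countably many segments. It therefore has Hausdorff dimension $2$ and, by the countable sum theorem \cite{Eng95}, covering dimension $1$. By \eqref{eq:wires}, $S$ with the restriction of $d_X$ is a $k$-stack, so $\rk X\geq2+k$. If $k<\infty$, then $X\subseteq E_k$, and Lemma \ref{lem:upper} gives equality.
\end{proof}

\begin{remark}
Attaching a Euclidean $j$-cube to $X$ at one point does not change distances in $X$. With $r=\infty$, this gives compact length spaces of infinite rank in every covering dimension $j\geq1$.
\end{remark}

\section{Pro-Minkowski rank of length spaces of zero area}\label{sec:positive}

In this section we prove Theorem \ref{thm:C}. We first squash null sets in the product of a graph and a line, and then iterate to build the inverse system.

\subsection{Null sets in the product of a graph and a line}
A \emph{metric graph} is a Minkowski $1$-polyhedron, possibly a single point. Given a metric graph $\Gamma$, we equip $Z:=\Gamma\times\R$ with the maximum of the two distances. For each edge $e\cong[0,a]$, we call $e\times\R$ a \emph{strip}. A \emph{segment} of $Z$ is a straight segment contained in a strip, or any bounded closed interval if $\Gamma$ is a point. Any two points of $Z$ are joined by a shortest path made of finitely many segments. Hence a map on $Z$ that is $L$-Lipschitz on each strip is $L$-Lipschitz.

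\begin{proposition}\label{prop:squash}
Let $E\subseteq Z$ be compact with $\mathcal H^2(E)=0$, and let $\theta\in(0,1)$. There is a $(1+\theta)$-Lipschitz map $g:Z\to Z$ that moves each point by at most $\theta$ and sends $E$ into a finite union of segments.
\end{proposition}
\begin{proof}
If $\Gamma$ is a point, take the identity. Otherwise let $\nu$ be the number of edges, and let $a_0$ be their minimal length.

In each strip, $E$ is a compact null set, so it meets $o(\rho^{-2})$ squares of a grid of side $\rho$. We can therefore choose $\rho<a_0/16$ and cover $E$ by $k$ sets, each contained in a strip and of diameter at most $\rho$, in such a way that
\begin{equation}\label{eq:budget}
32\rho\sqrt{\nu k}\leq\theta\qquad\text{and}\qquad\exp\big(32\rho\sqrt{\nu k}/a_0\big)\leq1+\theta.
\end{equation}

Call a \emph{move} a map $Z\to Z$ that preserves each strip, is piecewise linear on each strip, is $(1+16\rho/a_0)$-Lipschitz, and moves points by at most $16\rho$.

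\emph{Claim.} Given $k'\geq1$ nonempty sets of diameter at most $2\rho$, each contained in a strip, there is a move that sends at least $\sqrt{k'/\nu}$ of them into a finite union of segments.

At least $k'/\nu$ of the sets lie in one strip $[0,a]\times\R$. Choose a point $(\xi_i,y_i)$ in each of these. Order the indices by declaring $i\prec j$ if $y_j-y_i>|\xi_j-\xi_i|$. This partial order has a chain or an antichain $\mathcal I$ with at least $\sqrt{k'/\nu}$ elements.

If $\mathcal I$ is an antichain, then $|y_i-y_j|\leq|\xi_i-\xi_j|$ on $\mathcal I$. The function
\[
\varphi(\xi):=\min_{i\in\mathcal I}\big(y_i+d_\Gamma(\xi,\xi_i)\big)
\]
is short and piecewise linear on $\Gamma$, and $\varphi(\xi_i)=y_i$. So $|y-\varphi(\xi)|\leq4\rho$ on the selected sets. The short map
\[
(\xi,y)\mapsto\big(\xi,\ \med(y-4\rho,\varphi(\xi),y+4\rho)\big)
\]
is a move, and it sends these sets into a bounded part of the graph of $\varphi$.

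If $\mathcal I$ is a chain, then $|\xi_i-\xi_j|\leq|y_i-y_j|$ on $\mathcal I$. Put
\[
\psi(y):=\min_{i\in\mathcal I}\big(\xi_i+|y-y_i|\big),\qquad\alpha(y):=\med\big(0,\psi(y)-4\rho,a-8\rho\big).
\]
Both functions are short and piecewise linear. On the selected sets we have $|\xi-\psi(y)|\leq4\rho$ and $0\leq\xi\leq a$, hence $\xi-8\rho\leq\alpha(y)\leq\xi$. Let $\sigma:=a/(a-8\rho)$, so that $\sigma\leq1+16\rho/a$. On the strip define
\[
(\xi,y)\mapsto\big(\sigma\med(\xi-8\rho,\alpha(y),\xi),\ y\big).
\]
This map is $\sigma$-Lipschitz and preserves the strip. It moves points by at most $(\sigma-1)a\leq16\rho$, and fixes the lines $\xi=0$ and $\xi=a$ pointwise. Extended by the identity to the other strips, it is a move. It sends the selected sets into a bounded part of $\{\xi=\sigma\alpha(y)\}$. The claim is proved.

Apply the claim to the $k$ sets, discard those that have been sent into segments, and repeat with the images of the others. A step that starts with $k'$ sets lowers $\sqrt{k'}$ by at least $1/(2\sqrt\nu)$, so there are at most $2\sqrt{\nu k}$ steps. By \eqref{eq:budget}, every partial composition is $(1+\theta)$-Lipschitz. In particular the diameters of the sets stay below $2\rho$, and the claim remains applicable.

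Moves send finite unions of segments to finite unions of segments. So the composition $g$ of all the moves sends $E$ into such a union. By \eqref{eq:budget}, it moves points by at most $\theta$.
\end{proof}

\subsection{Construction of the inverse system}

\begin{theorem}\label{thm:graphs}
If $(X,d)$ is a compact length space with $\mathcal H^2(X)=0$, then $\rk X\leq1$.
\end{theorem}
\begin{proof}
Let $(x_l)_{l\geq1}$ be a sequence in which every point of a countable dense subset of $X$ occurs infinitely often. Put $f_l:=d(x_l,\cdot)$. We construct metric graphs $\Gamma_l$, surjective maps $F_l:X\to\Gamma_l$ with $\Lip F_l<1$, and short maps $\pi_l:\Gamma_l\to\Gamma_{l-1}$ and $u_l:\Gamma_l\to\R$, such that everywhere on $X$
\begin{equation}\label{eq:induction}
d_{\Gamma_{l-1}}(\pi_l\circ F_l,F_{l-1})\leq2^{-l}\qquad\text{and}\qquad|u_l\circ F_l-f_l|\leq2^{-l}.
\end{equation}

Let $\Gamma_0$ be a point, and suppose that $F_{l-1}$ has been defined. Choose $\kappa\in(0,1)$ with $(1-\kappa)\diam X\leq2^{-l-1}$, and consider
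\[
G:=(F_{l-1},\kappa f_l):X\to\Gamma_{l-1}\times\R.
\]
Then $\Lip G<1$ and $\mathcal H^2(G(X))=0$. Apply Proposition \ref{prop:squash} to $G(X)$, with $\theta\leq2^{-l-1}$ so small that $(1+\theta)\Lip G<1$. Set $F_l:=g\circ G$ and $\Gamma_l:=F_l(X)$.

The set $\Gamma_l$ is a compact connected subset of a finite union of segments. With the induced length metric it is therefore a metric graph. Since $X$ is a length space, we still have $\Lip F_l<1$ for this metric. The two coordinate projections restrict to short maps $\pi_l$ and $u_l$, which satisfy \eqref{eq:induction}.

By \eqref{eq:induction}, the uniform limits
\[
\Psi_l:=\lim_{j\to\infty}\pi_{l+1}\circ\dots\circ\pi_j\circ F_j
\]
exist. They are short, they satisfy $\pi_l\circ\Psi_l=\Psi_{l-1}$, and $d_{\Gamma_l}(\Psi_l,F_l)\leq2^{-l}$. So $x\mapsto(\Psi_l(x))_l$ maps $X$ to the set of threads. Using $u_l$, we get for $x,x'\in X$
\[
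d(x,x')\geq d_{\Gamma_l}(\Psi_l(x),\Psi_l(x'))\geq|f_l(x)-f_l(x')|-4\cdot2^{-l}.
\]
The middle term is nondecreasing in $l$, and $x_l\to x$ along a subsequence. Hence the middle term tends to $d(x,x')$, and our map preserves distances.

It remains to show that the map is onto. Let $(y_l)$ be a thread, and choose $x^l\in X$ with $F_l(x^l)=y_l$. For $j\leq l$,
\[
d_{\Gamma_j}(\Psi_j(x^l),y_j)\leq d_{\Gamma_l}(\Psi_l(x^l),y_l)\leq2^{-l}.
\]
Any accumulation point $x$ of $(x^l)$ thus satisfies $\Psi_j(x)=y_j$ for all $j$.
\end{proof}

\begin{remark}
Theorem \ref{thm:graphs} applies to every compact length space of Hausdorff dimension less than two, for instance to the standard Sierpi\'nski carpet with its length metric. In the example of rank $2$ in Theorem \ref{thm:curve}, the measure $\mathcal H^2$ is finite. So the hypothesis cannot be relaxed to $\mathcal H^2(X)<\infty$, even in covering dimension one.
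\end{remark}

\end{document}
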